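# Matrix product unitaries and snake-shaped factorizations: quantum circuits of linear depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a unitary operator $U$ on a chain of $N$ qubits, with operator Schmidt rank at most $D$ across every cut of the chain. Such a *matrix product unitary* is described by $O(ND^2)$ numbers. Its local tensors are not unitary, however, and circuits of polynomial size have been known only under additional hypotheses. We show that every such $U$ can be implemented with error $\varepsilon$ by a nearest-neighbour circuit of depth $O(ND^3\log(1/\varepsilon))$. The dependence on $N$ is optimal. The proof turns each tensor into a block Givens transformation and multiplies these into a 'snake', in the sense of Cruz-Barroso and Delvaux. We estimate the spectral gap of the snake in its Hessenberg shape, and we build the circuit from its five-diagonal shape. For fixed $D$ we also obtain exact circuits of polynomial depth and, with long-range gates and fixed error, circuits of size $N^{1+o(1)}$.

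## 1 Introduction

### 1.1 Matrix product unitaries and quantum circuits

Matrix product unitaries (MPUs) are the tensor network model for unitary operators that preserve the entanglement area law in one dimension. They describe symmetries and discrete time evolutions of spin chains; see e.g. [5, 15, 19, 20]. Explicitly, an MPU is a unitary operator on $(\mathbb C^2)^{\otimes N}$ of the form

$$U=\sum_{a_1,\dots,a_{N-1}}(A_1)_{a_1,1}\otimes(A_2)_{a_2,a_1}\otimes\cdots\otimes(A_N)_{1,a_{N-1}}. \tag{1}$$

Here $A_k$ is a $D_k\times D_{k-1}$ array of operators on the $k$th qubit, $D_0=D_N=1$, and all $D_k$ are at most $D$, the *bond dimension*. If we view $A_k$ as a block matrix acting on a bond index and on the $k$th qubit, then (1) reads $U=A_N\cdots A_1$.

By a *circuit* we mean a product of arbitrary one- and two-qubit gates, acting on the $N$ given qubits and on auxiliary ones. It is *local* if all qubits lie on a line, the given ones in their natural order, and all gates act on neighbours. A circuit $V$ *implements $U$ with error $\varepsilon$* if

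$$\|V(\psi\otimes|0\cdots0\rangle)-U\psi\otimes|0\cdots0\rangle\|\le\varepsilon\qquad\text{for all unit vectors }\psi .$$

Every matrix product *state* can be prepared in depth $O(N\operatorname{poly}D)$ [16]. Our subject is the corresponding question for operators, as posed by Styliaris, Trivedi and Cirac [19]: *can every MPU be implemented efficiently, and what depth is needed?*

The difficulty is that $A_k$ need not be a contraction. One can embed each $A_k/\|A_k\|$ in a unitary gate, but this yields $U$ only with amplitude $\prod_k\|A_k\|^{-1}$, which may be exponentially small. See [7, 13] for such block encodings.

Several cases are understood. MPUs made of one repeated tensor with periodic boundary are quantum cellular automata [5, 15], and a related class of homogeneous isometries is treated in [18]. The strongest results known to us are the following two, both from [19].

* For a repeated bulk tensor with open boundary, satisfying a rank assumption, there are exact circuits of depth $O(N^\alpha)$. The exponent depends on the tensors.
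* For a general MPU there are exact circuits of depth

$$O(N^\beta\operatorname{poly}D),\qquad \beta\le 1+\log_2\frac{\sqrt D}{s_{\min}}, \tag{2}$$

where $s_{\min}$ is the least nonzero Schmidt value of the normalized Choi state of $U$.

The number $s_{\min}$ has no lower bound in terms of $N$ and $D$. Hence (2) is not a polynomial bound even for $D=2$. Moreover, $s_{\min}\le D^{-1/2}$ when $D$ is minimal, so the bound on the exponent always grows with $D$.

### 1.2 Snakes and their graphical representation

Let $G_1,\dots,G_N$ be unitary block matrices, where $G_k$ acts only on the components $k-1$ and $k$ of a vector $(v_0,\dots,v_N)$. Following Cruz-Barroso and Delvaux [6], we set

$$S^{(1)}=G_1,\qquad S^{(k)}=G_kS^{(k-1)}\quad\text{or}\quad S^{(k)}=S^{(k-1)}G_k, \tag{3}$$

and call $S=S^{(N)}$ a *snake*. The sequence of choices in (3) is its *shape*. Two extreme shapes are the Hessenberg one and the five-diagonal (or CMV) one:

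$$\mathcal H=G_N\cdots G_2G_1,\qquad \mathcal C=\mathcal C_{\rm odd}\,\mathcal C_{\rm even}=(\cdots G_5G_3G_1)(G_2G_4G_6\cdots). \tag{4}$$

In Figure 1, each $G_k$ is drawn as a segment joining the heights $k-1$ and $k$.

```
heights        (a)          (b)         (c)
  0-1              |        |            |
  1-2            |            |        |
  2-3          |            |            |
  3-4        |                |            |
  4-5      |                |            |
```

*Figure 1. Three snakes with the same segments: (a) $\mathcal H$, (b) $\mathcal C$, (c) $G_5G_2G_1G_3G_4$.*

In [6] the segments come from the Schur parameters of a measure on the unit circle. The shape only records the order in which the monomials are orthogonalized, and the spectrum does not depend on it. We will exploit this freedom. The shape $\mathcal H$ leads to triangular systems of equations, while $\mathcal C$ consists of just two layers.

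### 1.3 From a matrix product to a snake

To see what snakes have to do with (1), take a number $t>0$. The reflection of the plane in the line $y=tx$ is

$$\begin{bmatrix}\alpha&\rho\\ \rho&-\alpha\end{bmatrix},\qquad \alpha=\frac{1-t^2}{1+t^2},\quad \rho=\frac{2t}{1+t^2}. \tag{5}$$

This is the Givens transformation with Schur parameter $\alpha$. Every snake built from numbers $t_1,\dots,t_N$ fixes the vector $(1,t_1,t_2t_1,\dots,t_N\cdots t_1)$, which solves the Szegő recursion at $z=1$. A unitary matrix thus encodes a product of factors that need not be contractions.

This suggests the following recipe.

1. Choose the tensors in (1) so that *all* partial products $A_j\cdots A_{i+1}$ have norm $O(D)$.
2. Let $G_k$ be the reflection in the graph of a suitable multiple of $A_k$.
3. Use $\mathcal H$ to show that every snake has a spectral gap $\Omega(1/(ND))$ around its fixed space.
4. Use a Laurent polynomial in $\mathcal C$ to reflect in that fixed space. Two such reflections, with a sign change between them, carry $\psi$ at the top of the snake to $U\psi$ at the bottom.

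### 1.4 Outline and contributions of the paper

Section 2 carries out this recipe. It gives local circuits of depth $O(ND^3\log(1/\varepsilon))$ for all MPUs (Theorem 8). This answers the question of Section 1.1, with optimal dependence on $N$ and no assumption of homogeneity or conditioning. Section 3 reorders the Givens transformations to obtain circuits of almost linear size (Theorem 11). Section 4 returns to exact circuits and replaces the exponent in (2) by $\log_2(2D-1)$ (Theorem 12). We do not claim that the power of $D$ is optimal, and we do not obtain *zero-error* circuits of size polynomial in $N$ and $D$ jointly.

Apart from the snakes of [6], we borrow several ideas.

* Segments of an MPU become isometries when suitable positive matrices are placed on their bonds [19]. We select these matrices by maximizing a determinant, as in John's ellipsoid theorem and in [9].
* Vectors listing all stages of a computation go back to Feynman and Kitaev. They are used for non-unitary evolutions in [3].
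* Products of two reflections, reflections in their fixed spaces, and weighted end points are standard for quantum walks [2, 11, 21]. See [8] for walks along the history of a unitary algorithm.
* Chebyshev filters for eigenspaces appear in [10].

The new steps are the normal form of Proposition 2, and its conversion into a gapped snake and then into a local circuit.

## 2 Circuits of linear depth: main result

In this section we prove the main theorem, after preparing first the tensors and then the snake. We assume $N\ge3$, since otherwise $U$ is a single gate.

### 2.1 Balanced matrix product representations

Fix a cut $k$. Write $U=\sum_{a=1}^{D_k}L_a\otimes K_a$, where the $L_a$ act on the first $k$ qubits and both families are linearly independent. From now on $D_k\le D$ denotes this minimal number of terms. The space $\mathcal E_k=\operatorname{span}\{L_a\}$ consists of the operators $(\mathrm{id}\otimes\omega)(U)$, with $\omega$ a linear functional on the operators of the last $N-k$ qubits.

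Given any basis $(L_a)$ of $\mathcal E_k$, call a $D_k\times D_k$ matrix $X$ *admissible* if

$$X\ge0,\qquad \sum_{a,b}X_{ab}\,L_a^*L_b=I. \tag{6}$$

Call the basis *balanced* if the identity matrix is admissible and every admissible matrix has trace $D_k$.

**Lemma 1.** *Each space $\mathcal E_k$ has a balanced basis.*

PROOF. Start from any decomposition as above. Take the normalized partial trace of $U^*U=I$ over the last $N-k$ qubits. This shows that the Gram matrix $2^{k-N}\operatorname{tr}(K_a^*K_b)$, which is positive definite, is admissible.

The admissible set is closed. It is also bounded, as one sees by taking the trace in (6), since the Gram matrix of the $L_a$ is positive definite. Hence the determinant attains its maximum on this set at a positive definite matrix $B^*B$.

Pass to the basis $L'_c=\sum_aB_{ca}L_a$. A matrix $X$ is admissible for the new basis if and only if $B^*XB$ is admissible for the old one. In the new basis, therefore, $I$ is admissible and maximizes the determinant. If $X$ is admissible, then so is $I+t(X-I)$ for all small real $t$ of either sign. Differentiating its determinant at $t=0$ gives $\operatorname{tr}(X-I)=0$. $\square$

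Choose a balanced basis $(L^{(k)}_a)$ for every $k$, taking $L^{(0)}_1=1$ and $L^{(N)}_1=U$. Let $i<j$. By the above description of $\mathcal E_j$, there are unique operators $M^{ij}_{ba}$ on the qubits $i+1,\dots,j$ such that

$$L^{(j)}_b=\sum_aL^{(i)}_a\otimes M^{ij}_{ba}. \tag{7}$$

Put $A_k=M^{k-1,k}$. Uniqueness gives $M^{ij}=A_j\cdots A_{i+1}$. In particular, these tensors represent $U$ as in (1).

**Proposition 2.** *For all $0\le i<j\le N$,*

$$\sum_{a,b}(M^{ij}_{ba})^*M^{ij}_{ba}=D_i\,I. \tag{8}$$

*Consequently $\|A_j\cdots A_{i+1}\|\le D$, and each $A_j\cdots A_1$ is an isometry.*

PROOF. Write $M=M^{ij}$, and let $\xi$ be a unit vector of the qubits $i+1,\dots,j$. Insert (7) into $\sum_b(L^{(j)}_b)^*L^{(j)}_b=I$ and take the expectation in $\xi$. It follows that the Gram matrix

$$X_{aa'}=\sum_b\langle M_{ba}\xi,M_{ba'}\xi\rangle$$

is admissible at the cut $i$. Its trace is therefore $D_i$. Since $\xi$ was arbitrary, (8) follows.

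Let $(e_a)$ be the standard basis of the bond space. By (8) we have $\|M(e_a\otimes\xi)\|\le\sqrt{D_i}\,\|\xi\|$. Hence

$$\Big\|M\sum_ae_a\otimes\xi_a\Big\|\le\sqrt{D_i}\sum_a\|\xi_a\|\le D_i\Big(\sum_a\|\xi_a\|^2\Big)^{1/2}.$$

The last assertion is (8) with $i=0$. $\square$

**Example 3.** Let $p=|0\rangle\langle0|$ and $U=I-2p^{\otimes N}$. At an interior cut, the pair $p^{\otimes k}$, $I-p^{\otimes k}$ is balanced, since (6) forces both diagonal entries of $X$ to be $1$. For $0<i<j<N$ one finds

$$M^{ij}=\begin{bmatrix}p^{\otimes(j-i)}&0\\ I-p^{\otimes(j-i)}&I\end{bmatrix}.$$

This product has norm $\sqrt2$, whereas the product of the norms of its factors is $2^{(j-i)/2}$.

**Remark 4.** (Computing the tensors.) In Sections 2 and 3 it suffices that $I$ be admissible and that all admissible matrices have trace at most $2D$. The above proof then gives

$$A_j\cdots A_1\ \text{is an isometry},\qquad \|A_j\cdots A_{i+1}\|\le\sqrt2\,D, \tag{9}$$

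and we will use nothing more in those sections.

Such bases can be found by a damped Newton iteration. Suppose that $I$ is admissible. Let $\mathcal N$ be the real space of Hermitian $X$ with $\sum X_{ab}L_a^*L_b=0$. It is obtained from the Gram matrix of the operators $L_a^*L_b$, that is, by contracting four copies of the given tensors site by site. Let $Y$ be the orthogonal projection of $I$ on $\mathcal N$ in the Frobenius inner product, so that $\operatorname{tr}Y=\|Y\|_F^2$.

If $\|Y\|_F\le\frac12$, we stop. Indeed, every admissible $X$ has $X-I\in\mathcal N$, and so

$$\tfrac12\operatorname{tr}X\le\operatorname{tr}((I-Y)X)=\operatorname{tr}(I-Y)\le D.$$

Otherwise $I+Y/(4\|Y\|_F)$ is admissible, and the logarithm of its determinant is at least $\|Y\|_F/4-1/16>1/16$. We change the basis so that this matrix becomes $I$, and repeat.

In the Schmidt basis of the cut, orthonormal for the normalized trace, all admissible matrices have trace $1$ and hence determinant at most $1$. The diagonal matrix of the squared Schmidt values is admissible and has determinant at least $s_{\min}^{2D}$. Starting from it, we stop after at most $32D\ln(1/s_{\min})$ updates. Thus $s_{\min}$ enters only the classical preprocessing, and only through its logarithm.

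### 2.2 Block Givens transformations and the spectral gap

Pad the tensors with zeros, so that all of them act on $\mathcal K=\mathbb C^D\otimes(\mathbb C^2)^{\otimes N}$. Then $A_1$ annihilates $e_a\otimes\psi$ for $a\ne1$, and $A_N\cdots A_1(e_1\otimes\psi)=e_1\otimes U\psi$. Introduce the weights

$$\lambda_0=\lambda_N=1,\qquad \lambda_k=\sqrt{2/(N-1)}\quad(0<k<N),$$

and put $T_k=(\lambda_k/\lambda_{k-1})A_k$. We record that

$$\sum_k\lambda_k^2=4,\qquad \sum_k\lambda_k^{-2}=2+\frac{(N-1)^2}{2}\le\frac{N^2}{2}. \tag{10}$$

Let $G_k$ be the operator on $\mathcal K^{N+1}$ which reflects the pair $(v_{k-1},v_k)$ in the graph $\{(x,T_kx)\}$ and leaves the other components alone. With $T=T_k$, its nontrivial part is the block version of (5):

$$\begin{bmatrix}(I-T^*T)(I+T^*T)^{-1}&2(I+T^*T)^{-1}T^*\\ 2T(I+T^*T)^{-1}&-(I-TT^*)(I+TT^*)^{-1}\end{bmatrix}. \tag{11}$$

It involves only the $k$th qubit, so it is given by a unitary matrix of size $4D$.

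Let $\Gamma$ be the block lower triangular matrix with $\Gamma_{ii}=I$ and $\Gamma_{ji}=T_j\cdots T_{i+1}$ for $j>i$. By (9) and (10),

$$\|\Gamma\|^2\le\sum_{i\le j}\|\Gamma_{ji}\|^2\le2D^2\sum_{i,j}\frac{\lambda_j^2}{\lambda_i^2}\le4D^2N^2. \tag{12}$$

The vectors fixed by all the $G_k$ form the space

$$\mathcal F=\{(\Gamma_{k0}x)_{k=0}^N:\ x\in\mathcal K\}.$$

**Lemma 5.** (Based on [1] and [6].) *Every snake $S$ equals $Q\mathcal HQ^*$, where $Q$ is a product of matrices $G_k$. In particular, $Q$ is unitary and fixes $\mathcal F$ pointwise.*

PROOF. We show by downward induction on $k$ that $S$ is conjugate, by such a product, to $G_N\cdots G_{k+1}S^{(k)}$. This is trivial for $k=N$. If $S^{(k)}=G_kS^{(k-1)}$, the step from $k$ to $k-1$ is trivial as well. Otherwise we use that $S^{(k-1)}$ commutes with $G_{k+1},\dots,G_N$:

$$G_N\cdots G_{k+1}S^{(k-1)}G_k=S^{(k-1)}\,G_N\cdots G_k.$$

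The right-hand side is conjugate to $G_N\cdots G_k\,S^{(k-1)}$ by means of $S^{(k-1)}$. The case $k=1$ is the lemma. $\square$

**Proposition 6.** *For every snake $S$ and every $v\in\mathcal K^{N+1}$,*

$$\operatorname{dist}(v,\mathcal F)\le3DN\,\|Sv-v\|. \tag{13}$$

*Hence $\mathcal F$ is the fixed space of $S$, and each eigenvalue $z\neq1$ of $S$ satisfies $|z-1|\ge1/(3DN)$.*

PROOF. By Lemma 5 we may take $S=\mathcal H$. Put $w=\mathcal Hv$ and $\eta=w-v$. When $G_1,G_2,\dots$ are applied in turn, each component passes through an intermediary value $y_k$:

$$y_0=v_0,\qquad G_k:\ (y_{k-1},v_k)\mapsto(w_{k-1},y_k),\qquad y_N=w_N.$$

The sum of a vector and its mirror image lies in the graph of $T_k$. Their difference lies in the orthogonal complement $\{(-T_k^*x,x)\}$. Thus

$$v_k+y_k=T_k(w_{k-1}+y_{k-1}),\qquad w_{k-1}-y_{k-1}=T_k^*(v_k-y_k).$$

In terms of $p=w+y$ and $q=v-y$, these relations become a forward and a backward recursion:

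$$\begin{aligned}p_0&=2v_0+\eta_0,&p_k&=T_kp_{k-1}+\eta_k,\\ q_N&=-\eta_N,&q_{k-1}&=T_k^*q_k-\eta_{k-1}.\end{aligned}$$

Their solutions are $p=2f+\Gamma\eta$ and $q=-\Gamma^*\eta$, where $f=(\Gamma_{k0}v_0)_k\in\mathcal F$. Since $p+q=2v+\eta$, we arrive at

$$2(v-f)=(\Gamma-\Gamma^*-I)\,\eta .$$

By (12), $\|v-f\|\le(2DN+\frac12)\|\eta\|$, which proves (13). The last assertion follows because an eigenvector of the unitary matrix $S$ with eigenvalue $z\ne1$ is orthogonal to $\mathcal F$. $\square$

Next we recover $U$ from $\mathcal F$. Let $P$ be the orthogonal projection on $\mathcal F$ and let $R=2P-I$. Let $Z$ change the sign of the components $0$ and $N$. Finally, define

$$E_0\psi=(e_1\otimes\psi,0,\dots,0),\qquad E_N\psi=(0,\dots,0,e_1\otimes U\psi).$$

**Lemma 7.** $RZR\,E_0=E_N$.

PROOF. Put $J\psi=\frac12(\Gamma_{k0}(e_1\otimes\psi))_{k=0}^N$. By (9), the $k$th component has norm $\lambda_k\|\psi\|/2$. Hence $J$ is an isometry, by (10).

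The space $\mathcal F$ is the orthogonal sum of the range of $J$ and the span of the vectors $(e_a\otimes\psi,0,\dots,0)$ with $a\ne1$. The latter vectors are orthogonal to the ranges of $E_0$ and $E_N$. Since $J^*E_0=J^*E_N=\frac12I$, we get $PE_0=PE_N=\frac12J$, that is,

$$RE_0=J-E_0,\qquad RE_N=J-E_N.$$

Also $ZJ=J-E_0-E_N$ and $ZE_0=-E_0$. Therefore $ZRE_0=J-E_N=RE_N$, and it remains to use $R^2=I$. $\square$

### 2.3 The main result

We need two published facts.

* **F1** (Motlagh and Wiebe [12]). Let $p$ be a polynomial of degree $m$ with $|p|\le1$ on the unit circle. Then there are unitary $2\times2$ matrices $Q_0,\dots,Q_m$ such that $p(z)$ is the upper left entry of $Q_m\operatorname{diag}(z,1)\,Q_{m-1}\cdots\operatorname{diag}(z,1)\,Q_0$.
* **F2** (Shende, Bullock and Markov [17]). Every unitary on $m$ qubits is a scalar phase times a product of $O(4^m)$ CNOT gates and one-qubit rotations about coordinate axes. Only the phase and the angles depend on the unitary. The CNOT gates can be taken between neighbours on a line.

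**Theorem 8.** *Let $U$ be a matrix product unitary on $N$ qubits with bond dimension at most $D$, and let $0<\varepsilon\le\frac12$. Then $U$ is implemented with error $\varepsilon$ by a local circuit of depth*

$$O\big(ND^3\log(1/\varepsilon)\big)$$

*with $O(N\log 2D)$ auxiliary qubits. The implied constants are absolute.*

PROOF. We may assume that $D$ is a power of two. We proceed in three steps.

*Step 1: approximation of $R$.* Let $\theta_0=1/(3DN)$ and $n=\lceil6DN\ln(8/\varepsilon)\rceil$. With $\mathrm{Ch}_n$ the Chebyshev polynomial of the first kind, put

$$g(\theta)=\frac{\mathrm{Ch}_n\big(\cos(\theta/2)/\cos(\theta_0/2)\big)}{\mathrm{Ch}_n\big(1/\cos(\theta_0/2)\big)},\qquad h(e^{i\theta})=2g(\theta)^2-1.$$

Since $g^2$ is a polynomial of degree $n$ in $\cos^2(\theta/2)$, the function $h$ is a Laurent polynomial with exponents between $-n$ and $n$. It satisfies $h(1)=1$, and $|h|\le1$ on the unit circle.

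The inequality $1/\cos x\ge\cosh x$ on $[0,\pi/2)$ shows that the denominator of $g$ is at least $\cosh(n\theta_0/2)$. For $\theta_0\le|\theta|\le\pi$ the numerator has modulus at most $1$, so that $|h(e^{i\theta})+1|\le8e^{-n\theta_0}$. Proposition 6, applied to the five-diagonal snake, now gives

$$\|h(\mathcal C)-R\|\le8e^{-n\theta_0}.$$

Apply F1 to $z^nh(z)$, substitute $\mathcal C$ for $z$, and multiply by $\mathcal C^{-n}$. The result is a unitary $W$ on $\mathbb C^2\otimes\mathcal K^{N+1}$ with upper left block $h(\mathcal C)$. We call the factor $\mathbb C^2$ the *signal qubit*. For a unit vector $v$,

$$\big\|W(|0\rangle\otimes v)-|0\rangle\otimes Rv\big\|^2=2-2\operatorname{Re}\langle Rv,h(\mathcal C)v\rangle\le16e^{-n\theta_0}.$$

Using this twice, together with Lemma 7, we obtain for all unit vectors $\psi$

$$\big\|WZW(|0\rangle\otimes E_0\psi)-|0\rangle\otimes E_N\psi\big\|\le8e^{-n\theta_0/2}\le\varepsilon. \tag{14}$$

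Note that $\mathcal C^{-1}=\mathcal C_{\rm even}\mathcal C_{\rm odd}$. Thus $WZW$ is a product of $O(n)$ *layers* of the following types:

* (a) $\mathcal C_{\rm odd}$ or $\mathcal C_{\rm even}$, possibly controlled by the signal qubit;
* (b) a unitary on the signal qubit;
* (c) the sign change $Z$.

*Step 2: encoding on a line.* Arrange registers $\mathsf R_0,\dots,\mathsf R_N$ so that the $k$th given qubit lies between $\mathsf R_{k-1}$ and $\mathsf R_k$. Each register consists of a *flag* qubit and of a *content* of $1+\log_2D$ qubits.

Consider the vector with signal value $\sigma$ whose only nonzero component is $e_a\otimes\psi$, in position $k$. We encode it as follows: $\mathsf R_k$ has flag $1$ and content $(\sigma,a-1)$, all other registers are zero, and the given qubits are in the state $\psi$. This extends to an isometric embedding of $\mathbb C^2\otimes\mathcal K^{N+1}$. The signal qubit travels with the raised flag, so no control has to be distributed along the chain.

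*Step 3: the layers.* To implement $G_k$, do the following on $\mathsf R_{k-1}$, the $k$th qubit and $\mathsf R_k$.

1. If the flag of $\mathsf R_k$ is raised, exchange the contents of the two registers.
2. If the flags are $10$ or $01$, apply (11), or its version controlled by the signal qubit. The two flag patterns label the block rows and columns of (11), and the blocks act on the content of $\mathsf R_{k-1}$ and the $k$th qubit. If the flags are equal, do nothing.
3. Repeat the first operation.

On encoded vectors this acts as $G_k$, or as its controlled version. The second operation is a unitary on $\log_2D+4$ qubits and costs $O(D^2)$ local gates, by F2. The exchanges and the routing of qubits cost $O(\log^22D)$ local gates.

Indices $k$ of the same parity involve disjoint intervals of the line. Hence a layer of type (a) has depth $O(D^2)$. For type (b), apply the unitary to the signal qubit of each register, controlled by its flag. For type (c), apply a sign to the raised flags of $\mathsf R_0$ and $\mathsf R_N$.

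The full circuit flips the flag of $\mathsf R_0$, runs the layers of $WZW$, and flips the flag of $\mathsf R_N$. By (14) it implements $U$ with error $\varepsilon$. Its depth is $O(nD^2)$. $\square$

**Remark 9.** (Optimality in $N$.) The usual light cone argument applies; cf. [19]. The CNOT gate from the first qubit to the last is an MPU with $D=2$. In a local circuit of depth less than $N-1$, the final state of the last qubit does not depend on the initial value of the first. Such a circuit cannot have error at most $\frac12$. Hence, for fixed $D\ge2$ and $0<\varepsilon\le\frac12$, the worst-case local depth of an MPU is $\Theta(N)$.

**Remark 10.** (Other settings.) An MPU with periodic boundary has the form (1) with $D^2$ in place of $D$. Sites of a fixed dimension $d$ can be embedded in $m=\lceil\log_2d\rceil$ qubits each, with $U$ extended by the identity on the orthogonal complement. The resulting MPU on qubits has bond dimension at most $4^m(D+2)$. So Theorem 8 covers both situations.

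## 3 Reordering the factors: circuits of almost linear size

For fixed $D$ and $\varepsilon$, the circuit of Theorem 8 contains of the order of $N^2$ gates. In each layer, however, only the gate that meets the raised flag has any effect. In this section we use this observation, together with another reordering of the factors, to reduce the number of gates. Moving the active part of a memory to a fixed place is a classical device [14]. Here we must also erase the record of each move, so that interference is preserved.

**Theorem 11.** *Let $U$, $D$, $\varepsilon$ be as in Theorem 8, and put $\nu=ND\log_2(1/\varepsilon)$. If gates may act on arbitrary pairs of qubits, then $U$ is implemented with error $\varepsilon$ by a circuit with at most*

$$ND^3\log^2(1/\varepsilon)\cdot2^{O(\sqrt{\log\nu})}$$

*gates. For fixed $D$ and $\varepsilon$ this is $N^{1+o(1)}$.*

PROOF. We start from the $O(\nu)$ layers of Theorem 8, for the error $\varepsilon/2$.

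*Step 1: making the gates independent of position.* Let *cell* $k$ consist of $\mathsf R_k$, the $k$th qubit and a read-only *label*. We use dummy registers and qubits to define cells for all integers $k$; only finitely many will be needed. The label records whether $k\in\{0,N\}$ and whether $1\le k\le N$. In the latter case it also lists the phase and the angles that F2 assigns to (11), rounded to $\ell$ binary digits. A cell has $b=O(D^2\ell)$ qubits.

In the second operation for $G_k$, first add the flag of $\mathsf R_k$ to that of $\mathsf R_{k-1}$ modulo $2$. One flag now tells whether to act, and the other is the block index of (11). Run the circuit of F2, controlled by the former flag, by the label bit for $1\le k\le N$, and by the signal qubit if required. Each rotation is performed as $\ell$ rotations controlled by digits of the label. Then undo the addition.

This takes $O(b)$ gates and is the same circuit for every $k$. On encoded vectors a layer is a direct sum of its blocks, so rounding changes it by $O(D^22^{-\ell})$ in norm. With $\ell=O(\log(\nu/\varepsilon))$ the total additional error is at most $\varepsilon/2$.

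Layers of types (b) and (c) act in the same way on each labelled cell. After inserting identity layers where necessary, the circuit therefore has the following form. At each time $s=1,\dots,K$, with $K=O(\nu)$, one gate $g_s$ is applied to all pairs of cells $(k-1,k)$ with $k\equiv s\pmod2$. Each $g_s$ has size $O(b)$, preserves the labels and the number of raised flags, and is the identity when both flags are down. Put $g_s=I$ for all other $s$.

*Step 2: squares.* Give the gate at $(k,s)$ the coordinates $(u,v)$ defined by $k=u-v$ and $s=u+v$. Two gates that are incomparable in the coordinatewise order have $|k-k'|\ge2$, and so they commute. Hence all orderings compatible with this partial order give the same product.

The raised flag never leaves the cells $0,\dots,N$. It thus suffices to execute the gates in one square of side $O(\nu)$ in the $(u,v)$-plane.

A square of side $w$ acts on a block of $2w$ consecutive cells. Let $c(w)$ be the least number of gates that suffices to execute any such square on states with at most one raised flag. Here the labels are arbitrary, and all work qubits must be restored to zero. We have $c(1)=O(b)$.

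Cut a square of side $mw$ into squares of side $w$, and treat its $2m-1$ antidiagonals in order. The small squares on one antidiagonal have the same range of times, and their blocks are disjoint translates of each other. They therefore apply the same operator to at most $m$ blocks. We execute all of them at once, as follows.

1. For each block, compute the parity of its flags into a work qubit.
2. Exchange each block other than the first with the first one, controlled by its parity bit. The labels are exchanged too.
3. Execute one small square, on the first block.
4. Undo the exchanges, and compute the parities into the same work qubits again.

This applies the small square to the block containing the raised flag, if there is one. On the other blocks the square is the identity anyway. Since the square conserves the number of raised flags in its block, the last operation resets the work qubits. Consequently

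$$c(mw)\le2m\,c(w)+O(m^2wb),\qquad\text{so that}\qquad c(m^j)=O(2^jm^{j+1}b).$$

Take $m=2^{\lceil\sqrt{\log_2\nu}\rceil}$, and let $j$ be least such that $m^j$ is at least the required side. Then $j=O(\sqrt{\log\nu})$ and $m^j=O(m\nu)$, so $c(m^j)\le\nu b\,2^{O(\sqrt{\log\nu})}$. Writing and erasing the labels takes $O(m^jb)$ further gates. Since $b=O(D^2\log(\nu/\varepsilon))$, the stated bound follows. $\square$

The exponent of $N$ cannot be lowered, because flipping all $N$ qubits already requires $N/2$ gates.

## 4 Connection with exact circuits

We now insert the balanced tensors into the exact construction of Styliaris, Trivedi and Cirac [19]. The scheme, which merges isometries along a binary tree by oblivious amplitude amplification (cf. [4]), is theirs. What we add is the identity (8), which makes the cost of each merger depend on $D$ alone.

**Theorem 12.** *Every matrix product unitary on $N$ qubits with bond dimension at most $D$, where $D\ge2$, is implemented with error zero by a local circuit of depth*

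$$O\big(N^{\log_2(2D-1)}\operatorname{poly}D\big).$$

PROOF. Use the tensors of Proposition 2. Give each site a left and a right bond register and one spare qubit. By (8), the map

$$V_{ij}\psi=D_i^{-1/2}\sum_{a,b}|a\rangle\otimes M^{ij}_{ba}\psi\otimes|b\rangle$$

is an isometry on the qubits $i+1,\dots,j$. Here $a$ and $b$ are stored in the two outermost bond registers of the segment, the index $1$ being the zero string. All other auxiliary qubits are zero. In particular, a circuit for $V_{0N}$ implements $U$. By F2, each $V_{i,i+1}$ has a local circuit of size $O(D^4)$.

Put $\kappa=2D-1$ and $\gamma=\pi/(2\kappa)$. Then $\sin\gamma\le1/D$. Indeed, equality holds for $D=2$, and $\gamma\le1/D$ for $D\ge3$.

Suppose that we have circuits for $V_{ij}$ and $V_{jl}$, and run them in parallel. On the two bond registers at the cut $j$ and the spare qubit of site $j$, apply a unitary that sends the unit vector

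$$\sqrt{D_j}\,\sin\gamma\sum_{b=1}^{D_j}|b,b\rangle|0\rangle+\sqrt{1-D_j^2\sin^2\gamma}\;|1,1\rangle|1\rangle$$

to the zero string. Call the resulting circuit $B$. Let $\Pi_1$ be the projection on the zero string of these two registers and this qubit. Let $\Pi_0$ be the projection on the zero string of all bond registers and spare qubits of the joint segment. From $M^{jl}M^{ij}=M^{il}$ we get

$$\Pi_1B\Pi_0=\sin\gamma\cdot V_{il}, \tag{15}$$

where $V_{il}$ is viewed as an isometry on the range of $\Pi_0$.

Take a unit vector $x$ in that range and put $x'=V_{il}x$. By (15) and its adjoint,

$$Bx=\sin\gamma\,x'+\cos\gamma\,y',\qquad B^*x'=\sin\gamma\,x+\cos\gamma\,y,$$

for unit vectors $y,y'$ with $\Pi_0y=0$ and $\Pi_1y'=0$. It follows that $By=\cos\gamma\,x'-\sin\gamma\,y'$. Hence

$$\Omega=-B(2\Pi_0-I)B^*(2\Pi_1-I)$$

maps $\sin t\,x'+\cos t\,y'$ to $\sin(t+2\gamma)\,x'+\cos(t+2\gamma)\,y'$. Since $\kappa\gamma=\pi/2$, we conclude that $\Omega^{D-1}Bx=x'$. Thus $V_{il}$ is implemented exactly with $\kappa$ uses of $B$ or $B^*$.

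On a segment of $m$ sites, each of the two reflections has local depth $O(m\operatorname{poly}D)$. One computes a running conjunction along the segment in separate work qubits, applies a sign, and undoes the computation. So the depth $d_r$ needed for segments of at most $2^r$ sites satisfies

$$d_r\le\kappa\,d_{r-1}+2^r\operatorname{poly}D.$$

As $\kappa\ge3$, this gives $d_r\le\kappa^r\operatorname{poly}D$. Take $r=\lceil\log_2N\rceil$. $\square$

For minimal $D$, the bound on the exponent in (2) is at least $\log_2(2D)$. Theorem 12 therefore improves that bound for every MPU with $D\ge2$. In particular, all MPUs of bounded bond dimension have exact circuits of polynomial size.
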